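\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Universality for nef cones of toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every lattice with a pointed rational polyhedral cone in its real span is the Picard group and nef cone of a complete toric threefold. The threefold is projective when the cone is nonzero and of full dimension. The same construction shows that every nonzero pointed polyhedral cone, rational or not, is the cone of Minkowski summands of a three-dimensional polytope. In both statements, three is the least possible dimension.
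\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Picard group of a complete toric variety is a lattice, and its nef cone is rational, polyhedral and pointed, meaning that it contains no line. If the variety comes from a polytope \(P\), the nef cone parametrizes the Minkowski summands of dilates of \(P\), up to translation. This cone, introduced by McMullen~\cite{McMullen} and Meyer~\cite{Meyer}, is defined for any polytope and is called its deformation cone, or closed type cone.

Which cones arise from varieties or polytopes of a given dimension? In dimension two there is a strong restriction: a cone of dimension \(\rho\) has at most \(\rho+2\) facets. For smooth varieties or simple polytopes of any fixed dimension, the number of facets is again bounded in terms of \(\rho\).

\smallskip
We show that for arbitrary complete toric threefolds there is no restriction at all. Given a lattice \(\Lambda\) and a pointed rational polyhedral cone \(C\subset\Lambda_{\R}\), Theorem~\ref{main} provides a complete toric threefold \(X\) and an isomorphism \(\Lambda\cong\Pic(X)\) taking \(C\) to \(\Nef(X)\). The cone need not span \(\Lambda_{\R}\), so this determines the possible pairs for nonprojective threefolds as well. Theorem~\ref{polytopes} is the corresponding statement for polytopes, with no rationality assumption. It also shows that all nonzero summands of the polytope may be taken as close in shape as we like to a given convex body.

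The construction starts by presenting \(C\) as the set of nonnegative solutions of a linear system. Each variable is represented by a simplicial polytope, whose only deformations are dilations. Each equation is represented by a great circle in the sphere of normal directions, covered by normal arcs of edges of these polytopes. Lemma~\ref{generic} places the polytopes in otherwise general position. We overlay their normal fans and erase the great circles. What remains is still a fan, by Lemma~\ref{fan}, and Lemma~\ref{functions} shows that erasing a circle imposes exactly the corresponding equation.

\smallskip
Earlier work exhibits particular cones. Shephard~\cite{Shephard} proved that a polytope with triangular two-dimensional faces has a single ray as its deformation cone, and Smilansky~\cite{Smilansky} studied how far decomposability of a three-dimensional polytope is determined by its combinatorics. Castillo, Doolittle, Goeckner, Ross and Ying~\cite{CDGRY} treat polygons and products of simplices. Complete toric threefolds with trivial Picard group appear in~\cite{Eikelberg,Fulton}, and Fujino and Payne~\cite{FP} construct smooth complete toric threefolds with zero nef cone. I know of no published result realizing all cones in dimension three.

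The closest universality theorem is that of Corrigan, Nabijou and Simms~\cite{CNS}. They realize every toric monoid from deformations of tropical maps, in a target whose dimension depends on the monoid. They too encode a presentation of a monoid by closing conditions on edge lengths. Our result may also be contrasted with universality for realization spaces of polytopes, which holds in dimension four but fails in dimension three; see~\cite{RG}.

Two of the mechanisms used below are classical. Propagating a dilation factor through a chain of triangles is Shephard's argument. The fact that weights pass unchanged through a transverse crossing is standard in the theory of plane stresses; see~\cite{CW}. Padrol and Poullot~\cite{PP} use both mechanisms systematically to prove indecomposability of polytopes.

\section{Notation and definitions}

Let \(N=\Z^3\), with dual lattice \(M\). Fans lie in \(N_{\R}\) and polytopes lie in \(M_{\R}\). By a \emph{fan} we mean a complete fan of pointed polyhedral cones, not necessarily rational. Its two-dimensional cones are called \emph{walls}. We identify a cone with its intersection with the unit sphere \(S^2\subset N_{\R}\), so a ray is a point, and a wall is a closed great circle arc of length less than \(\pi\). The support function of a convex body \(Q\) is
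\[
h_Q(u):=\max_{p\in Q}\langle u,p\rangle .
\]

\subsection{Weights of piecewise linear functions}

\

A function \(h:N_{\R}\to\R\) is \emph{piecewise linear} if it is linear on each cone of some fan. For each plane \(H\subset N_{\R}\), fix a generator \(\pm e_H\) of the line \(H^\perp\), primitive in \(M\) if \(H\) is rational. Suppose that a wall \(\sigma\subset H\) separates maximal cones \(\sigma_+\) and \(\sigma_-\), and choose the sign so that \(e_H\geq0\) on \(\sigma_+\). The \emph{weight} \(w_h(\sigma)\) is defined by
\[
dh|_{\sigma_+}-dh|_{\sigma_-}=w_h(\sigma)\,e_H .
\]
Refining the fan preserves these weights and adds walls of weight zero. We may therefore speak of the weight of \(h\) at a general point of any arc. It depends linearly on \(h\).

The function \(h\) is convex if and only if all its weights are nonnegative. It is linear on any connected open set which meets no wall of nonzero weight. If \(Q\) is a polytope, the weight of \(h_Q\) on the normal cone of an edge is the length of that edge in units of \(e_H\), and all other weights vanish.

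\begin{lemma}\label{local}
Let \(h\) be piecewise linear, and let \(u\in S^2\).
\begin{enumerate}
\item\label{cross} Suppose that near \(u\), the walls of nonzero weight lie in two distinct great circles through \(u\). Then along each circle, the weights on the two sides of \(u\) agree.
\item\label{triangle} Suppose that \(u\) is the outer normal of a triangular facet of a polytope \(Q\), and that near \(u\) the walls of nonzero weight lie in the three walls normal to the sides of this triangle. Then there is a number \(t\) so that \(w_h=t\,w_{h_Q}\) on these three walls near \(u\).
\end{enumerate}
\end{lemma}

\begin{proof}
The jumps of \(dh\) along a small loop around \(u\) sum to zero. In the first case the loop crosses each circle once in each direction, so this relation has the form
\[
(w_1-w_2)e_H+(w_1'-w_2')e_{H'}=0,
\]
with \(e_H\) and \(e_{H'}\) independent. In the second case it is a linear relation among the sides of a triangle, and such a relation is unique up to scale.
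\end{proof}

\subsection{Nef cones and deformation cones}

\

For a fan \(\Sigma\), let \(\Pic(\Sigma)_{\R}\) be the space of functions linear on each cone of \(\Sigma\), modulo linear functions. Let \(\Nef(\Sigma)\) be the cone of classes of convex functions. We use the following standard interpretations.

Suppose that \(\Sigma\) is rational, with toric variety \(X_\Sigma\). Then \(\Pic(X_\Sigma)\) is the lattice in \(\Pic(\Sigma)_{\R}\) of classes of functions whose derivative on every maximal cone lies in \(M\). The nef cone of \(X_\Sigma\) is \(\Nef(\Sigma)\), and a class is ample if and only if it has positive weight on every wall. See~\cite[Sections 4.2, 6.1 and 6.3]{CLS}, where the opposite sign convention is used.

Whether or not \(\Sigma\) is rational, a function with positive weight on every wall of \(\Sigma\) is the support function of a three-dimensional polytope \(P\) with normal fan \(\Sigma\). In that case \(Q\mapsto h_Q\) identifies the deformation cone of \(P\) with \(\Nef(\Sigma)\); see~\cite{Shephard,McMullen}.

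\subsection{Presentations of cones}

\begin{defn}
A \emph{split system} consists of equations
\[
A_j(x)=B_j(x),\qquad j=1,\dotsc,k,\qquad x\in\R^m,
\]
where \(A_j=\sum_i a_{ji}x_i\) and \(B_j=\sum_i b_{ji}x_i\) are nonzero linear forms with nonnegative coefficients, and no variable occurs in both \(A_j\) and \(B_j\). The system is \emph{integral} if its coefficients are integers. We write \(L\subset\R^m\) for its space of solutions.
\end{defn}

\begin{lemma}\label{presentation}
Let \(C\) be a pointed polyhedral cone in a finite-dimensional real vector space \(V\). There exists a split system and an isomorphism \(V\to L\) taking \(C\) to \(L\cap\R^m_{\geq0}\), with the following properties.
\begin{enumerate}
\item If \(C\) is nonzero and spans \(V\), then \(L\) contains a vector with all coordinates positive.
\item If \(V=\Lambda_{\R}\) for a lattice \(\Lambda\) and \(C\) is rational, then the system is integral and \(\Lambda\) is taken to \(L\cap\Z^m\).
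\end{enumerate}
\end{lemma}

\begin{proof}
If \(V=0\), use the equations \(x_1=x_2\) and \(x_1=2x_2\). Otherwise, choose nonzero generators \(\xi_2,\dotsc,\xi_m\) of the dual cone \(C^\vee\), and put \(\xi_1:=\xi_2\). In the rational case, choose them to generate the monoid \(C^\vee\cap\Lambda^*\).

Since \(C\) is pointed, \(C^\vee\) has nonempty interior. Hence \(\xi=(\xi_i):V\to\R^m\) is injective. Call its image \(L\); then \(\xi(C)=L\cap\R^m_{\geq0}\). In the rational case the \(\xi_i\) generate the group \(\Lambda^*\), so \(\xi(\Lambda)=L\cap\Z^m\). Any interior point of \(C\) has all \(\xi_i\) positive.

The annihilator of \(L\) contains \(x_1-x_2\). Extend this form to a basis, using integral forms in the rational case, and add a large integer multiple of \(x_1-x_2\) to each of the other basis elements. Every basis element now has coefficients of both signs. Its positive and negative parts are the required \(A_j\) and \(B_j\).
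\end{proof}

\section{Construction of polytopes from a linear system}

Fix a split system, and a rational three-dimensional polytope \(K_0\) with at least \(2k+1\) vertices. Choose distinct vertices
\[
v_0,\ v_1,\dotsc,v_k,\ v_1',\dotsc,v_k'
\]
of \(K_0\).

For each \(j\), choose a rational plane \(H_j\subset N_{\R}\) meeting the interiors of the normal cones of both \(v_j\) and \(v_j'\). The planes meeting both interiors form a nonempty open set, so we may assume that the \(H_j\) are distinct and that no three contain a common line. Write \(e_j:=e_{H_j}\).

Divide the circle \(H_j\cap S^2\) into finitely many closed rational arcs of length less than \(\pi\). Do this so that one arc \(\alpha_j\) lies in the interior of the normal cone of \(v_j\), and another arc \(\beta_j\) lies in the interior of the normal cone of \(v_j'\). Call the remaining arcs \emph{auxiliary}, and call the endpoints of all the arcs \emph{junctions}. By avoiding finitely many points at each choice, we arrange that no junction lies on two of the circles and no two junctions are antipodal.

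\begin{defn}
Let \(\gamma\subset H_j\) be one of these arcs, with endpoints \(q\) and \(q'\). A \emph{roof over \(\gamma\) of length \(a>0\)} is a set of four points
\[
p,\quad p+ae_j,\quad p+b,\quad p+b'
\]
in \(M_{\R}\) such that
\[
\langle q,b\rangle=0>\langle q',b\rangle,\qquad
\langle q',b'\rangle=0>\langle q,b'\rangle .
\]
Its \emph{ridge} is the segment \([p,p+ae_j]\). Its \emph{slopes} are the triangles spanned by the ridge together with \(p+b\), and by the ridge together with \(p+b'\).
\end{defn}

The convex hull of a roof is a tetrahedron. The slopes are its facets with outer normals \(q\) and \(q'\), so the ridge has normal wall \(\gamma\). Roofs of a given length over \(\gamma\) are parametrized by a nonempty open set of triples
\[
(p,b,b')\in M_{\R}\times q^\perp\times q'^\perp .
\]

We now define polytopes which we shall call the \emph{pieces}. For each auxiliary arc \(\gamma\), let \(T_\gamma\) be the convex hull of a roof over \(\gamma\) of length \(1\). For each variable \(x_i\) and each vertex \(v\) of \(K_0\), choose a set \(Z_{i,v}\) which is
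\begin{itemize}
\item a roof over \(\alpha_j\) of length \(a_{ji}\), if \(v=v_j\) and \(a_{ji}>0\);
\item a roof over \(\beta_j\) of length \(b_{ji}\), if \(v=v_j'\) and \(b_{ji}>0\);
\item a single point otherwise.
\end{itemize}
Require all these roofs and points to lie in the open ball of radius \(r\) about the origin, where \(r\) is fixed and large enough for this to be possible. For a large integer \(R\), put
\[
Q_i:=\operatorname{conv}\bigcup_v\,(Rv+Z_{i,v}).
\]

The points used to define a piece are its \emph{marked points}. They are grouped into \emph{clusters}, namely the sets \(Rv+Z_{i,v}\) for \(Q_i\), and the single roof for \(T_\gamma\). A \emph{chord} is the difference of two marked points of one piece which are not the two ends of a ridge. An edge of a piece is \emph{ordinary} if it is not a ridge, and a facet is \emph{ordinary} if it is not a slope. We use the same word for their normal walls and rays.

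\begin{lemma}\label{generic}
For every sufficiently large \(R\), the pieces can be chosen so that the following conditions hold.
\begin{enumerate}
\item\label{g0} The ridge of each roof is an edge of its piece, with normal wall the arc over which the roof lies. The two facets containing it are the slopes.
\item\label{g1} No four marked points of a piece are coplanar. In particular, all facets are triangles.
\item\label{g2} No chord is parallel to any \(e_j\), or to a chord of another piece.
\item\label{g3} A chord is annihilated by a junction \(q\) only if it is a side of a slope with normal \(q\).
\item\label{g4} No chord is parallel to an ordinary facet of another piece.
\item\label{g5} Three chords from three different pieces are linearly independent, unless they are all sides of slopes with the same normal.
\end{enumerate}
If the system is integral, there is in addition a positive integer \(\lambda\) so that all \(\lambda Q_i\) and \(\lambda T_\gamma\) are lattice polytopes, and each \(\lambda Q_i\) has an ordinary edge of lattice length \(1\).
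\end{lemma}

\begin{proof}
We first choose \(R\), then check that conditions (\ref{g1})--(\ref{g5}) hold for a general choice of marked points, and finally adjust one vertex of each \(Q_i\).

\smallskip
\noindent\emph{Step 1: the choice of \(R\).}

Let \(\gamma\) be \(\alpha_j\) or \(\beta_j\), and let \(v\) be the corresponding vertex of \(K_0\). By compactness there is \(\delta>0\) so that \(\langle u,v-v'\rangle\geq\delta\) for all \(u\in\gamma\) and all other vertices \(v'\). Once \(R\delta>2r\), any \(u\in\gamma\) attains its maximum over the marked points of \(Q_i\) only within the cluster at \(v\). This proves (\ref{g0}). For the same reason, the single point of the cluster at \(v_0\) is a vertex of \(Q_i\) when \(R\) is large.

\smallskip
\noindent\emph{Step 2: general position.}

The choices of marked points form a nonempty open subset of a real vector space, which is a product with one factor for each cluster of each piece. It suffices to show that each of the finitely many forbidden coincidences is confined to a proper algebraic subset of this vector space.

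Every chord is an affine function of the parameters of its own piece. Call the image of this function the \emph{range} of the chord. A side of a slope with normal \(q\) has range \(q^\perp\). Every other chord has range \(M_{\R}\): either it joins different clusters, which can be translated independently, or it is \(\pm(b-b')\), whose range is \(q^\perp+q'^\perp\).

Condition (\ref{g2}) holds generically because every range has dimension at least two. Condition (\ref{g3}) holds generically because distinct junctions have distinct annihilators. For (\ref{g5}), three subspaces of \(M_{\R}\) of dimension at least two contain a basis, with one vector in each, unless they are all the same plane.

For (\ref{g1}), the four points of a roof are never coplanar. Suppose that four marked points meet more than one cluster. If they consist of two pairs lying in two clusters, then the two differences are generically not parallel. Indeed, this is clear if either difference is a chord. If both are ridges, then they are parallel to different \(e_j\), since no variable occurs in both \(A_j\) and \(B_j\). Translating one cluster now makes the four points affinely independent. In the remaining cases, at most one cluster contains more than one of the points, and the other points can be moved freely.

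For (\ref{g4}), consider three marked points of one piece which do not span a slope. One of their differences is a chord with range \(M_{\R}\), so their plane is generically not parallel to any \(q^\perp\). A general value of a chord of another piece is then not parallel to this plane.

\smallskip
\noindent\emph{Step 3: integrality.}

If the system is integral, rational choices are dense in the parameter space. Take rational marked points outside the algebraic subsets above. Let \(p_i\) be the vertex of \(Q_i\) in the cluster at \(v_0\), and choose an edge \([p_i',p_i]\). This edge is ordinary. Write \(p_i-p_i'=t_if_i\) with \(t_i\) rational and \(f_i\in M\) primitive, and choose \(f_i'\) so that \(f_i,f_i'\) are part of a basis of \(M\).

Let \(\lambda\) be a large positive integer clearing all denominators, and replace each \(p_i\) by \(p_i+f_i'/\lambda\). For large \(\lambda\), the preceding conditions still hold, and the chosen edges remain edges by (\ref{g1}). The chosen edge of \(\lambda Q_i\) now has vector \(\lambda t_if_i+f_i'\), which is primitive.
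\end{proof}

From now on, fix pieces as in Lemma~\ref{generic}. If the system is not integral, put \(\lambda:=1\).

\section{Fans with prescribed nef cone}

Let \(W\subset S^2\) be the union of the ordinary walls of all pieces. We first show that \(W\) is the union of the walls of a fan, and then compute the piecewise linear functions on that fan. The realization theorems follow at the end of the section.

By Lemma~\ref{generic}(\ref{g2}), ordinary walls of different pieces lie in different great circles, and none lies in an \(H_j\). Thus \(W\) is a graph, whose vertices are the endpoints of ordinary walls and the points where two of them meet. Each edge of this graph has length less than \(\pi\).

\begin{lemma}\label{W}
The graph \(W\) has the following properties.
\begin{enumerate}
\item\label{W1} An interior point of an ordinary wall lies on at most one other ordinary wall. If it lies on one, it is also interior to that wall.
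\item\label{W2} Near an ordinary ray of a piece, \(W\) consists of the three walls of that piece which contain the ray.
\item\label{W3} At every vertex of \(W\), each angle between consecutive edges is less than \(\pi\).
\end{enumerate}
\end{lemma}

\begin{proof}
An ordinary facet contains no ridge, so its three walls are ordinary. By Lemma~\ref{generic}(\ref{g4}), its normal lies on no ordinary wall of another piece. This proves (\ref{W2}).

Let \(u\) be interior to an ordinary wall \(\sigma\). By (\ref{W2}), \(u\) is not an ordinary ray of any piece. Nor is \(u\) equal to \(\pm q\) for a junction \(q\): otherwise Lemma~\ref{generic}(\ref{g3}) would make \(q\) an endpoint of \(\sigma\), and \(\sigma\) is shorter than \(\pi\). Hence \(u\) is interior to every ordinary wall containing it, and these walls belong to different pieces. If there were three of them, their edges would all lie in \(u^\perp\). By Lemma~\ref{generic}(\ref{g5}) these edges would lie in some \(q^\perp\). As they are not parallel, this would give \(u=\pm q\). This proves (\ref{W1}).

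Statement (\ref{W3}) is clear at crossings and at ordinary rays. It remains to consider a junction \(q\). Let \(\tau\) and \(-\tau\) be the tangent directions at \(q\) of the two arcs which end there. Some piece has a roof over each of these arcs, because all \(A_j\) and \(B_j\) are nonzero.

Take a piece with a roof over the first arc. The directions of its three walls at \(q\) positively span the tangent plane, and one of them is \(\tau\). The other two walls are ordinary, their directions lie on opposite sides of \(\R\tau\), and \(-\tau\) is a positive combination of these directions. In the same way, the second arc gives two ordinary walls whose directions have \(\tau\) as a positive combination. These four directions positively span the tangent plane, which proves (\ref{W3}).
\end{proof}

\begin{lemma}\label{fan}
There is a fan \(\Sigma\) whose walls are the edges of \(W\). If the system is integral, then \(\Sigma\) is rational.
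\end{lemma}

\begin{proof}
Let \(\Omega\) be a component of \(S^2\setminus W\). We show that \(\Omega\) is convex, and then that the closures of the components meet along faces.

\smallskip
\noindent\emph{Convexity.}

Let \(\hat\Omega\) be the completion of \(\Omega\) in its path metric. It is compact, and by Lemma~\ref{W}(\ref{W3}) each boundary point has a neighbourhood isometric to a spherical sector of angle at most \(\pi\). A shortest path in \(\hat\Omega\) is therefore locally a great circle arc. If it touches the boundary at an interior time, then it lies in the boundary at all nearby times, and hence at all times. So a shortest path between two points of \(\Omega\) is a great circle arc contained in \(\Omega\).

This arc has length at most \(\pi\), since a longer great circle arc can be shortened by an arbitrarily small variation fixing its ends. Suppose that its length is \(\pi\). Among the half circles with the same endpoints, those contained in \(\Omega\) form a nonempty open set. This set is also closed, since a limit of them lifts to a shortest path in \(\hat\Omega\). It would follow that \(\Omega=S^2\), which is false. Thus any two points of \(\Omega\) are joined within \(\Omega\) by an arc shorter than \(\pi\), and the cone over \(\bar\Omega\) is convex and polyhedral.

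\smallskip
\noindent\emph{Faces.}

By Lemma~\ref{W}(\ref{W3}), every vertex of \(W\) on the boundary of \(\Omega\) is a corner of \(\bar\Omega\). Each side of \(\bar\Omega\) is therefore a single edge of \(W\). These edges are shorter than \(\pi\), so \(\bar\Omega\) is neither a hemisphere nor a lune, and its cone is pointed.

The intersection of the closures of two components is a union of vertices and edges of \(W\). It is also a convex subset of the boundary of each, so it lies in a single side. Hence it is empty, a common corner, or a common side, and we obtain a fan. In the integral case all pieces are rational, so this fan is rational.
\end{proof}

Let \(I_j\) be the segment \([0,e_j]\). Its support function has weight \(1\) along the whole circle in \(H_j\). For \(x\in\R^m\), define
\begin{equation}\label{hx}
h_x:=\lambda\Bigl(\sum_{i=1}^m x_ih_{Q_i}
+\sum_{j=1}^kA_j(x)\Bigl(\sum_{\gamma\subset H_j}h_{T_\gamma}-h_{I_j}\Bigr)\Bigr),
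\end{equation}
where the inner sum runs over the auxiliary arcs in \(H_j\).

\begin{lemma}\label{functions}
The map \(x\mapsto h_x\) induces an isomorphism
\[
L\longrightarrow\Pic(\Sigma)_{\R}
\]
taking \(L\cap\R^m_{\geq0}\) to \(\Nef(\Sigma)\). If \(x\in L\) has all coordinates positive, then \(h_x\) has positive weight on every wall of \(\Sigma\). If the system is integral, the isomorphism takes \(L\cap\Z^m\) to \(\Pic(X_\Sigma)\).
\end{lemma}

\begin{proof}
The proof has four steps. We compute the weights of \(h_x\). Given an arbitrary function on \(\Sigma\), we then recover one scalar for each piece, and show that these scalars satisfy the equations. Last, we compare the lattices.

\smallskip
\noindent\emph{Step 1: the weights of \(h_x\).}

At a general point of an ordinary wall, only one term of (\ref{hx}) can have nonzero weight. If the corresponding edge has length \(\ell>0\), the weight of \(h_x\) is
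\begin{equation}\label{weights}
\begin{cases}
\lambda\ell\, x_i&\text{on an ordinary wall of }Q_i,\\
\lambda\ell\, A_j(x)&\text{on an ordinary wall of }T_\gamma,\ \gamma\subset H_j.
\end{cases}
\end{equation}
Any other wall of nonzero weight lies in some \(H_j\). The weights there are
\[
\begin{cases}
\lambda\bigl(\sum_ia_{ji}x_i-A_j(x)\bigr)=0&\text{on }\alpha_j,\\
\lambda\bigl(B_j(x)-A_j(x)\bigr)&\text{on }\beta_j,\\
\lambda\bigl(A_j(x)-A_j(x)\bigr)=0&\text{on an auxiliary arc.}
\end{cases}
\]
For \(x\in L\) these all vanish, so \(h_x\) is linear on each cone of \(\Sigma\).

By (\ref{weights}), the class of \(h_x\) determines \(x\), and \(h_x\) is convex for \(x\in L\) exactly when \(x\geq0\). If all \(x_i\) are positive, then so are all \(A_j(x)\), and hence all the weights (\ref{weights}).

\smallskip
\noindent\emph{Step 2: one scalar for each piece.}

Let \(h\) be linear on each cone of \(\Sigma\). By Lemma~\ref{W}(\ref{W1}) and Lemma~\ref{local}(\ref{cross}), the weight of \(h\) is constant along each ordinary wall. Fix a piece \(Q\). By Lemma~\ref{W}(\ref{W2}) and Lemma~\ref{local}(\ref{triangle}), the ratio \(w_h/w_{h_Q}\) takes the same value on the three walls of any ordinary facet of \(Q\).

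The two slopes of a roof form a closed disc in the sphere \(\partial Q\). Different roofs have disjoint vertex sets, so these discs are disjoint and their complement is connected. Choosing paths in this complement which avoid vertices, we see that any two ordinary facets are joined by a chain of ordinary facets sharing edges. Moreover, every ordinary edge lies in an ordinary facet, since an edge contained in two slopes is a ridge. The ratio \(w_h/w_{h_Q}\) is therefore the same on all ordinary walls of \(Q\).

Write this ratio as \(\lambda x_i\) when \(Q=Q_i\), and as \(\lambda z_\gamma\) when \(Q=T_\gamma\).

\smallskip
\noindent\emph{Step 3: the equations.}

Consider
\[
h':=h-\lambda\sum_ix_ih_{Q_i}-\lambda\sum_\gamma z_\gamma h_{T_\gamma}.
\]
It has weight zero on all ordinary walls, so its walls of nonzero weight lie in the planes \(H_j\). No three of these planes share a line, so Lemma~\ref{local}(\ref{cross}) shows that the weight of \(h'\) is constant along each circle \(H_j\cap S^2\).

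The weight of \(h\) vanishes along this circle, since the circle meets \(W\) in finitely many points. The weight of \(h'\) is therefore \(-\lambda A_j(x)\) on \(\alpha_j\), is \(-\lambda B_j(x)\) on \(\beta_j\), and is \(-\lambda z_\gamma\) on an auxiliary arc \(\gamma\). Hence
\[
A_j(x)=B_j(x)=z_\gamma\qquad\text{for every auxiliary arc }\gamma\subset H_j .
\]
Thus \(x\in L\), and \(h\) has the same weights as \(h_x\). Their difference is linear, which proves surjectivity.

\smallskip
\noindent\emph{Step 4: the lattices.}

Suppose that the system is integral. If \(x\in L\cap\Z^m\), then (\ref{hx}) is an integer combination of support functions of lattice polytopes, so its class lies in \(\Pic(X_\Sigma)\). Conversely, a class in \(\Pic(X_\Sigma)\) has integer weights. By Lemma~\ref{generic}, each \(Q_i\) has an ordinary edge with \(\lambda\ell=1\), and by (\ref{weights}) the weight on its wall is \(x_i\). So \(x\in\Z^m\).
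\end{proof}

We can now prove the two realization theorems.

\begin{thm}\label{polytopes}
Every nonzero pointed polyhedral cone \(C\) is linearly isomorphic to the deformation cone of a three-dimensional polytope \(P\). Moreover, given a convex body \(K\subset\R^3\) and \(\epsilon>0\), we may choose \(P\) so that every Minkowski summand of \(P\) other than a point has a translated dilate within Hausdorff distance \(\epsilon\) of \(K\).
\end{thm}

\begin{proof}
Apply Lemma~\ref{presentation} to \(C\) in its linear span, and choose \(K_0\) within distance \(\epsilon/2\) of \(K\). Take \(x\in L\) with all coordinates positive. By Lemma~\ref{functions}, \(h_x\) is the support function of a polytope \(P\) with normal fan \(\Sigma\), and the deformation cone of \(P\) is
\[
\Nef(\Sigma)\cong L\cap\R^m_{\geq0}\cong C .
\]

Up to translation, a summand other than a point has support function \(h_y\) for some nonzero \(y\in L\cap\R^m_{\geq0}\). Put \(s:=\sum_iy_i\). On \(S^2\) we have \(\lvert h_{Q_i}-Rh_{K_0}\rvert\leq r\) and \(\lvert h_{T_\gamma}\rvert\leq r\), while \(A_j(y)\leq s\max_ia_{ji}\). Therefore
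\[
\sup_{S^2}\Bigl\lvert\frac{h_y}{\lambda Rs}-h_{K_0}\Bigr\rvert\leq\frac cR,
\]
with \(c\) independent of \(y\) and \(R\). The left side is the Hausdorff distance from a dilate of the summand to \(K_0\), so it suffices to take \(R>2c/\epsilon\).
\end{proof}

\begin{thm}\label{main}
Let \(\Lambda\) be a lattice of finite rank, and let \(C\subset\Lambda_{\R}\) be a pointed rational polyhedral cone. There exists a complete toric threefold \(X\) and an isomorphism \(\Lambda\to\Pic(X)\) such that:
\begin{enumerate}
\item \(C\) is taken to \(\Nef(X)\), so \(C\cap\Lambda\) is taken to the monoid of nef line bundles;
\item \(X\) is projective if and only if \(C\) is nonzero and spans \(\Lambda_{\R}\).
\end{enumerate}
In particular, the Picard group and nef cone of any complete toric variety are those of a complete toric threefold.
\end{thm}

\begin{proof}
Choose an integral split system by Lemma~\ref{presentation}, and let \(X:=X_\Sigma\), where \(\Sigma\) is the rational fan of Lemma~\ref{fan}. Lemma~\ref{functions} gives the isomorphism and the first assertion.

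If \(C\) is nonzero and spans \(\Lambda_{\R}\), then the rational subspace \(L\) contains a vector with all coordinates positive, and hence an integral one. By Lemma~\ref{functions}, the corresponding line bundle is ample. Conversely, an ample class is a nonzero interior point of the nef cone.
\end{proof}

\begin{cor}
Every nonzero pointed rational polyhedral cone, with the lattice in its span, is isomorphic to a face of the nef cone of a smooth projective toric threefold.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} in the span of the cone, and take a smooth projective refinement \(\Sigma'\) of the resulting fan \(\Sigma\); see~\cite[Section 11.1]{CLS}. Then \(\Nef(\Sigma)\) is the face of \(\Nef(\Sigma')\) on which the weights of all walls not contained in \(W\) vanish. Integrality of a piecewise linear function is unaffected by refinement.
\end{proof}

\begin{remark}
Neither the dimension nor the singularities can be dispensed with in Theorem~\ref{main}.

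A complete toric surface of Picard number \(\rho\) has \(\rho+2\) invariant curves, so its nef cone has at most \(\rho+2\) facets. The same count applies to the edges of a polygon. Thus the cone over a hexagon does not occur in dimension two.

A complete simplicial fan of dimension \(n\) and Picard number \(\rho\) has \(\rho+n\) rays, and hence at most \(\binom{\rho+n}{n-1}\) cones of codimension one. Each imposes one inequality on the nef cone. For any fixed \(n\), the cone over a polygon with sufficiently many sides is therefore not the nef cone of a \(\mathbb Q\)-factorial projective toric \(n\)-fold, nor the deformation cone of a simple \(n\)-dimensional polytope.
\end{remark}

\end{document}
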